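\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{case}{Case}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RP}{\mathbb RP}
\newcommand{\tM}{\tilde M}

\begin{document}

\title{The sharp volume threshold for collapsing Alexandrov $3$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed Alexandrov $3$-space with curvature at least $-1$, diameter at most $D\ge1$ and volume less than $cDe^{-2D}$ is either modeled on a non-hyperbolic Thurston geometry or is a connected sum of spaces from a short list. Here $c$ is a universal constant, and irreducibility is not assumed. The list is optimal, and the threshold is optimal up to the value of $c$, even among Riemannian metrics on one irreducible manifold.
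\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Under a lower curvature bound, a $3$-manifold can have small volume only if its topology is special, and bounding the diameter restricts the topology further. Shioya and Yamaguchi analyzed both situations for Riemannian manifolds \cite{SY1,SY2}, and Mitsuishi and Yamaguchi described the closed Alexandrov $3$-spaces that collapse with bounded diameter \cite{MY}. Call such a space \emph{geometric} if it is homeomorphic to the quotient of one of the eight Thurston geometries by a discrete cocompact group of isometries. Call it \emph{irreducible} if its embedded $2$-spheres bound balls and, when it is not a manifold, its two-sided projective planes bound cones. Building on \cite{MY}, Galaz-Garc\'ia, Guijarro and N\'u\~nez-Zimbr\'on proved the following.

\begin{thm*}[\cite{GGN}]
For each $D>0$ there is $\varepsilon(D)>0$ such that every closed irreducible Alexandrov $3$-space with $\curv\ge-1$, $\diam\le D$ and $\vol<\varepsilon(D)$ is geometric and not hyperbolic.
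\end{thm*}

Their compactness argument says nothing about the size of $\varepsilon(D)$. The closest quantitative result we know is due to Cerocchi and Sambusetti \cite[Corollary 1.4]{CS}. It concerns non-geometric Riemannian $3$-manifolds with torsion-free fundamental group, other than connected sums of copies of $\Sp^2\times\Sp^1$. It requires only bounds on entropy and diameter, and for $\sec\ge-1$ it gives a lower volume bound of order $e^{-156D}$.

In this article we determine $\varepsilon(D)$ up to a constant factor, and we do so without irreducibility.

\begin{theorem}\label{A}
There is a constant $c>0$ with the following property. Let $D\ge1$ and let $X$ be a closed Alexandrov $3$-space with
\[
\curv X\ge-1,\qquad \diam X\le D,\qquad \vol X<c\,De^{-2D}.
\]
Then at least one of the following holds:
\begin{itemize}
\item[(i)] $X$ is geometric, modeled on $\Sp^3$, $\R^3$, $\Sp^2\times\R$, $\mathbb H^2\times\R$, $\widetilde{\mathrm{SL}}_2(\R)$, $\mathrm{Nil}$ or $\mathrm{Sol}$;
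\item[(ii)] $X$ is a connected sum of lens spaces and copies of $\Sp^2\times\Sp^1$, $\Sp^2\tilde\times\Sp^1$, $\RP^2\times\Sp^1$ and $\Susp(\RP^2)$.
\end{itemize}
If $X$ is irreducible, then \textup{(i)} holds.
\end{theorem}

Volume means $3$-dimensional Hausdorff measure, and $\Sp^3$ counts as a lens space. The next result shows that Theorem~\ref{A} is sharp in three respects.

\begin{theorem}\label{B}
\begin{itemize}
\item[(1)] There are a constant $C$ and a closed, orientable, irreducible, non-geometric $3$-manifold $M_0$ which, for every large $D$, has a Riemannian metric with $|\sec|\le1$, $\diam\le D$ and $\vol\le CDe^{-2D}$.
\item[(2)] The same manifold has metrics with $\Ric\ge-2$, $\diam\le D$ and $\vol=o(De^{-2D})$ as $D\to\infty$.
\item[(3)] Every space of type \textup{(i)} or \textup{(ii)} collapses with $\curv\ge-1$ and bounded diameter.
\end{itemize}
\end{theorem}

Thus, for large $D$, the best $\varepsilon(D)$ in the theorem of \cite{GGN} satisfies
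\[
c\,De^{-2D}\le\varepsilon(D)\le C\,De^{-2D},
\]
and the same is true for its Riemannian predecessor \cite[Corollary 0.9]{SY1}.

\begin{remark*}
The constant $c$ is obtained by compactness, and we do not compute it. The list in Theorem~\ref{A} is the one suggested by \cite{MY} and the classification of local circle actions \cite{GN}; the main new point is the threshold. Our proof uses the geometrization theorem, but not the results of \cite{MY} or \cite{GGN}.
\end{remark*}

The threshold arises as follows. A collapsed space consists of regions that look two-dimensional, where there are short circle fibers, and of necks that look one-dimensional. A neck has length $L\le2D$. If the fibers at the two ends of a torus neck do not match, we show that a definite proportion of the neck has cross-sectional area at least a constant times $e^{-L}$. If the fibers always match, they generate a cyclic normal subgroup of the fundamental group. When this subgroup is non-trivial, the space is geometric. When it is trivial, we control the fundamental group through actions on planar surfaces.

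Several ideas come from earlier work. The division into one- and two-dimensional regions, and the comparability of the lengths of nearby fibers, appear in \cite{SY2} for Riemannian manifolds. Moving short loops by gradient flows is a technique of Kapovitch, Petrunin and Tuschmann \cite{KPT}. The graph in Section~\ref{S:null} is Toussaint's relative neighborhood graph \cite{To}, and $M_0$ is a graph manifold of the kind introduced by Gromov \cite{Gr}.

The article is organized as follows. Section~\ref{S:prelim} lists the results we use. Section~\ref{S:cover} reduces the problem to orientable manifolds, and Section~\ref{S:outline} sets up the proof of Theorem~\ref{A}, which occupies Sections~\ref{S:loops}--\ref{S:null}. Theorem~\ref{B} is proved in Section~\ref{S:sharp}.

\section{Preliminaries}\label{S:prelim}

Alexandrov spaces are connected and have $\curv\ge-1$. An \emph{Alexandrov $3$-manifold} is one that is an orientable topological $3$-manifold without boundary. Geodesics are minimizing and have unit speed. We write $|xy|$ for distance, $d_S$ for the distance from $S$, and $\tilde\angle$ for comparison angles in $\mathbb H^2$. The letters $c,C$ denote positive universal constants that may change from line to line.

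\subsection*{Alexandrov spaces}
We use the basic theory of \cite{BGP}, including the splitting theorem, and equivariant Gromov--Hausdorff convergence \cite{FY}. A pointed limit of $3$-dimensional spaces has dimension at most $2$ exactly when the volumes of the unit balls tend to $0$. Comparison holds well inside any relatively compact ball of a locally Alexandrov space. Hence incomplete spaces also have Alexandrov limits, provided the radii of such balls tend to infinity.

A $(2,\delta)$-\emph{strainer} at $z$ consists of points $a_1,b_1,a_2,b_2$ with $\tilde\angle a_jzb_j>\pi-\delta$ for $j=1,2$ and with the other four comparison angles at $z$ greater than $\pi/2-\delta$. We need the following facts.

\begin{itemize}
\item[(A1)] A $2$-dimensional Alexandrov space is a topological surface, possibly with boundary. All but countably many interior points are \emph{Euclidean}, that is, have tangent cone $\R^2$. On an $r$-ball strained by points at distance at least $r/\delta$, the map $(d_{a_1},d_{a_2})$ is bi-Lipschitz, with constant tending to $1$ as $\delta\to0$ \cite[Theorem 9.4]{BGP}.
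\item[(A2)] The function $d_a$ is $\coth(d_a)$-concave away from $a$. The distance between two gradient curves of a function that is $\lambda$-concave along the geodesics joining them has logarithmic derivative at most $\lambda$ \cite{Pt}.
\item[(A3)] Let $F$ be either $d_S$ on an open set without critical points, or $(d_{a_1},d_{a_2})$ on an open set at whose points $z$ there is a fixed $(2,\delta)$-strainer with $\tilde\angle a_1za_2>\pi/2$. These maps are regular in the sense of Perelman. If $F$ is a proper map to an open interval or disk, it is therefore a trivial bundle \cite{Pe}. In a $3$-manifold the fibers are closed manifolds, because they are factors of a manifold and have dimension at most $2$.
\item[(A4)] There is $\mu\in(0,1)$ such that, in dimension $3$, the image of $\pi_1(B(x,\mu))$ in $\pi_1(B(x,1))$ is virtually nilpotent \cite[Theorem 1.1]{XY}; see also \cite{KPT}.
\item[(A5)] A $2$-Lipschitz map $F$ from a ball $B$ to $\R^2$ satisfies $\int\mathcal H^1(F^{-1}(w))\,dw\le C\vol B$ \cite[2.10.25]{Fe}.
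\end{itemize}

\subsection*{Three-manifolds and surfaces}
\begin{itemize}
\item[(T1)] A closed orientable $3$-manifold is a connected sum of spherical manifolds, aspherical manifolds and copies of $\Sp^2\times\Sp^1$. It is geometric and not hyperbolic if its fundamental group is virtually solvable or has a non-trivial cyclic normal subgroup. These statements follow from geometrization and the Seifert fiber space theorem; see \cite{AFW}.
\item[(T2)] A smooth finite group action on a closed geometric $3$-manifold preserves a geometric structure \cite{MS,DL}.
\item[(T3)] A smooth finite group action on a closed orientable $3$-manifold preserves a finite system of disjoint spheres such that cutting along them and capping off gives irreducible manifolds \cite{MeY,JR}.
\item[(T4)] Let $\Sigma$ be $\Sp^2$ or $T^2$. A bicollared closed surface in $\Sigma\times I$ whose inclusion is a homotopy equivalence is isotopic to a level, and two disjoint such surfaces bound a product region (Alexander's theorem and \cite[\S3]{Wa}).
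\item[(T5)] A regular planar covering of a compact orientable surface is defined by the normal closure of powers of finitely many disjoint simple loops \cite{Ma}; see also \cite{Bo}. If the deck group is torsion-free, the loops themselves lift. The deck group is then a free product of a free group and surface groups, and has cohomological dimension at most $2$.
\end{itemize}

\section{Double branched covers}\label{S:cover}

Let $X$ be a closed Alexandrov $3$-space. If $X$ is an orientable manifold, put $M=X$. Otherwise let $M$ be its orientable double branched cover. Then $M$ is a closed Alexandrov $3$-manifold and $X=M/\iota$. Here $\iota$ is an orientation-reversing isometric involution with finitely many fixed points, and it is conjugate to a smooth involution (see \cite{GG} and \cite[Section 2]{GGN}). In both cases $\vol M\le2\vol X$.

\begin{prop}\label{P:cover}
If $M$ is geometric and not hyperbolic, then $X$ is of type \textup{(i)}. If $M$ is a connected sum of lens spaces and copies of $\Sp^2\times\Sp^1$, then $X$ is of type \textup{(ii)}.
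\end{prop}

\begin{proof}
We may assume $X=M/\iota$. The first assertion is (T2).

For the second, take spheres as in (T3). Replace each sphere whose sides are exchanged by $\iota$ with two parallel copies. On any sphere that is still invariant, $\iota$ acts freely, since its fixed points are isolated. Cut along the spheres, cap off, and extend $\iota$ by coning. The pieces are lens spaces.

A piece preserved by $\iota$ has quotient $\Sp^3/G$, by (T2), where $G\subset O(4)$, the subgroup $G^+=G\cap SO(4)$ acts freely, and all fixed points are isolated. An element of $G\setminus G^+$ has a fixed point, so its square is trivial and its eigenvalues are $1,-1,-1,-1$. The product of two such elements fixes a plane and is therefore trivial. So $|G|=2$ and the quotient is $\Susp(\RP^2)$.

Consequently $X$ is assembled from lens spaces and copies of $\Susp(\RP^2)$ by sums along projective planes and spheres. The sums along projective planes arrange the suspensions in chains and cycles, which give $\Susp(\RP^2)$ and $\RP^2\times\Sp^1$ respectively. The sums along spheres are connected sums, or add a summand $\Sp^2\times\Sp^1$ or $\Sp^2\tilde\times\Sp^1$.
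\end{proof}

Each summand in (ii) is modeled on $\Sp^3$ or $\Sp^2\times\R$, and an irreducible space has at most one non-trivial summand. So the last assertion of Theorem~\ref{A} follows from the first.

\section{Outline of the proof of Theorem~\ref{A}}\label{S:outline}

Suppose that Theorem~\ref{A} is false. Then there are spaces $X_i$ of neither type, and numbers $D_i\ge\max\{1,\diam X_i\}$, whose associated manifolds $M_i$ satisfy
\begin{equation}\label{small}
\frac{\vol M_i}{D_ie^{-2D_i}}\longrightarrow0.
\end{equation}
In particular $\vol M_i\to0$. We will show that some $M_i$ satisfies one of the hypotheses of Proposition~\ref{P:cover}, which is a contradiction.

If $\diam M_i<\mu$, this follows from (A4) and (T1). If $\mu\le\diam M_i<1000$, we scale $M_i$ up to diameter $1000$ and put $D_i=1000$. This preserves the curvature bound and \eqref{small}. We may thus assume $\diam M_i\ge1000$.

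\begin{definition*}
A point $x$ is \emph{$\eta$-thin} if $\bar B(x,1)$ has Gromov--Hausdorff distance less than $\eta$ from a subset of $\R$.
\end{definition*}

A universal $\eta>0$ will be fixed in Section~\ref{S:one}. Let $T_i\subset M_i$ be the closure of the set of points that are not $\eta$-thin. Unit balls in a one-dimensional Alexandrov space of diameter at least $1000$ are intervals. Hence
\begin{equation}\label{two}
\text{every limit of $(M_i,x_i)$ with $d_{T_i}(x_i)$ bounded has dimension $2$.}
\end{equation}
The set $T_i$ is invariant under $\iota$. So, if it is non-empty,
\begin{equation}\label{dense}
d_{T_i}\le D_i\quad\text{on }M_i.
\end{equation}

Section~\ref{S:one} describes $M_i$ far from $T_i$, proves the main volume estimate, and settles the case $T_i=\emptyset$. Section~\ref{S:two} constructs a cyclic normal subgroup $H$ of $\pi_1(M_i)$ and settles the case $H\ne1$. Section~\ref{S:null} treats the case $H=1$.

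\section{Short loops}\label{S:loops}

\begin{lem}\label{L:transport}
Let $\gamma\colon[0,L]\to N$ be a geodesic in an Alexandrov space, let $0<s<L$, and put $\Lambda=e^{L-s}/(1-e^{-s})$. A loop at $\gamma(s)$ of length $\ell$, with $\Lambda\ell<s/2$, is homotopic to a loop at $\gamma(L)$ through loops of length at most $\Lambda\ell$ based on $\gamma$. For $s\ge2$ we have $\Lambda\le2e^{L-s}$.
\end{lem}

\begin{proof}
Apply the gradient flow of $d_{\gamma(0)}$, which moves the base point along $\gamma$ with unit speed. Suppose the base point is at $\gamma(u)$ and the loop is shorter than $s/2$. Then the loop, and the geodesics between its nearby points, lie in $\{d_{\gamma(0)}\ge u-s/2\}$. By (A2) the length is at most
\[
\ell\exp\int_s^u\coth(v-s/2)\,dv=\ell\,\frac{\sinh(u-s/2)}{\sinh(s/2)}\le\Lambda\ell.
\]
So it stays below $s/2$ up to $u=L$.
\end{proof}

Fix a small universal $\delta>0$, as required in the next proof.

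\begin{definition*}
A point $x$ is \emph{$r$-regular} if there are points $a_1,b_1,a_2,b_2$ which, for every $z\in B(x,r)$, lie at distance between $r/\delta$ and $100$ from $z$, form a $(2,\delta)$-strainer at $z$, and satisfy $\tilde\angle a_1za_2>\pi/2$. We then put
\[
F=(d_{a_1}-|a_1x|,\ d_{a_2}-|a_2x|),\qquad O(t)=B(x,r)\cap\{|F|<t\},\qquad O_x=O(r/2).
\]
\end{definition*}

An $r$-regular point is $r'$-regular for $r'<r$, and the points of $B(x,r/2)$ are $r/2$-regular. If $y$ is a Euclidean point of a $2$-dimensional limit, there is $r>0$ such that all points of the approximating spaces that are close enough to $y$ are $r$-regular.

\begin{lem}\label{L:fiber}
For each $r>0$ there is $v>0$ such that the following hold whenever $x$ is an $r$-regular point of an Alexandrov $3$-manifold and $\vol B(x,r)<v$.
\begin{itemize}
\item[(1)] On $B(x,r)$, the map $F$ changes distances by at most $10^{-20}r$.
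\item[(2)] $F$ makes $O_x\supset B(x,r/4)$ a trivial circle bundle over the disk of radius $r/2$.
\item[(3)] Every point of $B(x,r/40)$ lies on a loop in $O_x$ that generates $\pi_1(O_x)$ and has length at most $Cr^{-2}\vol B(x,r)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) follows from (A1) by compactness, for small $\delta$. It makes $F$ a proper map from $O_x$ to the disk, hence a bundle by (A3). Any two points of the central fiber are joined by a geodesic in $O_x$, so the fiber is connected. This proves (2).

For (3), choose by (A5) a point $w$ with $|w|<r/100$ whose fiber $\alpha$ has length at most $Cr^{-2}\vol B(x,r)$. Let $\Phi_j^t$ be the time-$|t|$ gradient flow of $d_{a_j}$ if $t\ge0$, and of $d_{b_j}$ if $t<0$. For $t=(t_1,t_2)$ with $|t|\le r/10$, set
\[
\Psi(\theta,t)=\Phi_2^{t_2}\Phi_1^{t_1}(\alpha(\theta)).
\]
By the strainer inequalities and the first variation formula, $t\mapsto F(\Phi^t_j(z))$ has velocity close to the $j$th coordinate vector. So $|F(\Psi(\theta,t))-t|\le r/50$. By (A2), each loop $\Psi(\cdot,t)$ is at most twice as long as $\alpha$.

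We now use an elementary fact about degrees. Let $\Delta_\rho\subset\R^2$ be the closed disk of radius $\rho$.
\begin{itemize}
\item[($*$)] Suppose a map $\Sp^1\times\Delta_\rho\to\Sp^1\times\R^2$ multiplies $\pi_1$ by $k$, and that on the boundary its second component is within $\rho/4$ of some $R\in O(2)$. Then it has degree $k\det R$ at every point of $\Sp^1\times\Delta_{\rho/2}$.
\end{itemize}
Indeed, the map is homotopic to $(\theta,t)\mapsto(k\theta,Rt)$ with the boundary avoiding these points. By ($*$), the image of $\Psi$ contains $O(r/20)\supset B(x,r/40)$.
\end{proof}

\section{One-dimensional limit spaces}\label{S:one}

Put $\beta=10^{-3}$.

\begin{lem}\label{L:neck}
For each sufficiently small $\tau\in(0,\beta^2)$ there is $\eta_0>0$ with the following property. Let $S$ be a compact subset of an Alexandrov $3$-manifold and $f=d_S$. Let $\gamma$ be a geodesic of length $L\ge10$ such that $f(\gamma(t))=t$ and $\gamma(t)$ is $\eta_0$-thin for $t>0$. Then
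\[
W=\{z:\ \beta\le f(z)\le L-\beta,\ |z\,\gamma(f(z))|\le\tau\}
\]
is a component of $f^{-1}[\beta,L-\beta]$, and $f\colon W\to[\beta,L-\beta]$ is a trivial bundle with fiber $\Sp^2$ or $T^2$.
\end{lem}

\begin{proof}
As $\eta_0\to0$, the limits based at $\gamma(t)$ are one-dimensional. So for small $\eta_0$ and $\beta\le t\le L-\beta$, the ball $B(\gamma(t),\beta/2)$ lies within $\tau/2$ of $\gamma$. Its points $z$ then satisfy $|z\,\gamma(f(z))|\le\tau$. Hence $W$ is open and closed in $f^{-1}[\beta,L-\beta]$.

Let $z\in W$, let $a\in S$ be nearest to $z$, and let $y=\gamma(f(z)+\beta)$. Then $|ay|\ge|az|+\beta$ and $|zy|\le\beta+\tau$, so $\tilde\angle azy>\pi/2$. Thus $z$ is not critical. The same argument works over a slightly larger open interval, and (A3) gives $W\cong\Sigma\times I$. Every point of the middle fiber is joined to $\gamma$ within $W$, so $\Sigma$ is connected. It is orientable, being two-sided. Finally $\Sigma\times\{L/2\}\subset B(\gamma(L/2),\mu)$ and $B(\gamma(L/2),1)\subset W$, so $\pi_1(\Sigma)$ is virtually nilpotent by (A4).
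\end{proof}

We call $W$ the \emph{neck of $f$ along $\gamma$}, and its fibers \emph{cross-sections}. They have diameter at most $2\tau$.

\begin{lem}\label{L:overlap}
If $B(z,3)$ lies in two necks $W$ and $W'$, then the cross-section $\Sigma'$ of $W'$ through $z$ is isotopic in $W$ to a cross-section of $W$.
\end{lem}

\begin{proof}
Let $W(\rho)$ and $W'(\rho)$ be the unions of the cross-sections whose level is within $\rho$ of that of $z$. Then $\Sigma'\subset W(1)\subset W'(2)\subset W$. The inclusions $\Sigma'\subset W'(2)$ and $W(1)\subset W$ are homotopy equivalences, hence so are all the others. Apply (T4).
\end{proof}

\subsection*{The volume of a neck at one level}
Let $z$ lie in a neck $W$, with $1\le f(z)\le L-1$, and let $d$ be the diameter of its cross-section. Subdividing loops in the cross-section shows that
\begin{equation}\label{gen}
\pi_1(W,z)\text{ is generated by loops of length at most }3d.
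\end{equation}

\begin{lem}\label{L:local}
If $\tau$ is small enough and the cross-sections are tori, there is a loop at $z$, essential in $W$, of length at most $Cd^{-2}\vol B(z,d)$.
\end{lem}

\begin{proof}
Take counterexamples with $\tau_k\to0$ and $C_k\to\infty$, rescaled so that $d=1$. By \eqref{gen}, $\vol B(z_k,1)\le3/C_k\to0$. A subsequence of $(W_k,z_k)$ converges to a non-negatively curved space of dimension at most $2$. It contains a line, the limit of the geodesics $\gamma_k$, so it splits as $\R\times Z$. The functions $f_k-f_k(z_k)$ converge to a $1$-Lipschitz function that increases with unit speed along the line, which must be the $\R$-coordinate. The cross-sections $\Sigma_k\ni z_k$ therefore converge to $\{0\}\times Z$. So $Z$ is a circle or a segment, of diameter $1$.

Let $y_k\in\Sigma_k$ converge to an interior point of $Z$. These points are $r$-regular for some fixed $r$. Let $h_k\in\pi_1(W_k)\cong\Z^2$ be the class of the fiber of $O_{y_k}$. We claim that $Z$ is a circle and that $h_k\neq0$ for large $k$.

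Let $\hat W_k$ be the cover of $W_k$ corresponding to $\langle h_k\rangle$. Its deck group $Q_k$ is infinite and abelian, and it is generated by elements that move a lift $\hat y_k$ by at most $3$. The ball $B(y_k,r/4)$ is evenly covered. So the orbit of $\hat y_k$ is $r/2$-separated, and a subsequence of $(\hat W_k,\hat y_k,Q_k)$ converges to a $2$-dimensional space with an abelian group $Q$ of isometries. As before, this space splits as $\R\times\hat Z$. The group $Q$ preserves the $\R$-coordinate and has unbounded orbits, and $\hat Z/Q=Z$. It follows that $\hat Z=\R$, that $Q$ acts by translations, and that $Z$ is a circle.

If $h_k=0$ along a subsequence, then $Q_k\cong\Z^2$ has two independent elements moving $\hat y_k$ by at most $3$. For every $n$, the line $\hat Z$ would then contain $n^2$ points that are $r/2$-separated and lie within $6n$ of one point. This is impossible, and the claim is proved.

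Since $Z$ is a circle, we may take $y_k=z_k$. Lemma~\ref{L:fiber}(3) then gives an essential loop at $z_k$ of length at most $Cr^{-2}\vol B(z_k,1)$, a contradiction.
\end{proof}

We now fix $\tau$.

\subsection*{Cylinders and caps}
Let $M$ be a closed Alexandrov $3$-manifold, and let $T\subset M$ be a non-empty compact set outside which every point is $\eta_0$-thin. Put $f=d_T$. A component $U$ of $\{f>10\}$ is \emph{long} if $m=\max_Uf\ge100$. There are finitely many long components.

\begin{lem}\label{L:long}
If $\eta_0$ is small enough, every long component $U$ is of one of the following kinds.
\begin{itemize}
\item[(1)] \emph{Cylinder.} There are disjoint necks $W_1,W_2$ of $f$, along geodesics $\gamma_1,\gamma_2$ whose lengths are in $[m-1,m]$ and whose final points are at distance at most $1$. The set $V=\bar U\cup W_1\cup W_2$ is a product $\Sigma\times I$, with collars $W_j\cap\{f\le m-5\}$ at its two ends.
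\item[(2)] \emph{Cap.} The boundary $\partial U$ is a single cross-section of a neck $W_1$ of $f$, along a geodesic of length $m$. The image of $\pi_1(\partial U)$ in $\pi_1(M)$ has index at most $2$ in the image of $\pi_1(\bar U)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $x\in U$ with $f(x)=m$ and a shortest geodesic $\gamma_1$ from $T$ to $x$. Let $W_1$ be its neck. For small $\eta_0$, compactness gives a map $u\colon B(x,30)\to\R$ that changes distances by at most $\tau/10$ and satisfies $|u(\gamma_1(m-t))+t|\le\tau/10$. Points with $u\le-2\beta$ belong to $W_1$.

\begin{case}[$u>3\beta$ somewhere]
Pick $y$ with $2\beta\le u(y)\le3\beta$, and a shortest geodesic $\gamma_2$ from $T$ to $y$, with neck $W_2$. As we follow $\gamma_2$ backwards from $y$, the function $u$ increases. Otherwise $\gamma_2$ would pass within $\tau$ of $x$ at a point where $f\le f(y)-\beta\le m-\beta$, which is absurd. So $\gamma_1$ and $\gamma_2$ arrive from opposite sides, and $W_1\cap W_2=\emptyset$.

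A geodesic from $\gamma_1(m-10)$ to $\gamma_2(m-10)$ defines a third neck, which contains $B(x,9)$. By Lemma~\ref{L:overlap} and (T4), the cross-sections of $W_1$ and $W_2$ at level $m-5$ bound a product region around $x$. This gives (1).
\end{case}

\begin{case}[$u\le3\beta$ everywhere]
Now $\bar U=(W_1\cap\{f\ge10\})\cup\bar B(x,4\beta)$, and $\bar U$ deformation retracts into $\bar B(x,4\beta)$. Let $\tilde x$ be a lift of $x$ to the universal cover, and let $\tilde\gamma_1$ be the lift of $\gamma_1$ ending at $\tilde x$. The image of $\pi_1(\bar U)$ is generated by elements moving $\tilde x$ by at most $9\beta$.

If the index were at least $3$, three distinct cosets would have representatives $g_1,g_2,g_3$ of word length at most $2$. The distances from $\tilde x$ to the points $g_j\tilde\gamma_1(m-1)$ differ from $1$ by at most $18\beta$. These points lie in different components of the preimage of $W_1$, so their mutual distances are at least $2-2\beta$. All three comparison angles at $\tilde x$ then exceed $2\pi/3$, contradicting the curvature bound. This gives (2).\qedhere
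\end{case}
\end{proof}

Suppose that a cap $U$ has index $2$. The resulting homomorphism $\pi_1(\bar U)\to\Z_2$ vanishes on $\pi_1(\partial U)$, so it defines a double cover $\hat M\to M$ that is trivial over $M\setminus U$. The preimage $\hat U$ is connected and has two boundary components.

A limit of double covers of spaces with one-dimensional limit is again one-dimensional. We can therefore fix $\eta\le\eta_0$ so that, when $\diam M\ge1000$, points of a double cover lying over $\eta$-thin points are $\eta_0$-thin. This is the constant used in Section~\ref{S:outline}. With this choice, Lemma~\ref{L:long} applies to $\hat M_i$ and the preimage of $T_i$. Thus \emph{a cap of index $2$ in $M_i$ is doubly covered by a cylinder with the same value of $m$.}

\subsection*{The main estimate}

\begin{prop}\label{P:main}
Let $U$ be a cylinder with $\Sigma=T^2$, and put $A=\pi_1(V)\cong\Z^2$. Let $p_j\in B(\gamma_j(10),1)$ for $j=1,2$, and let $0<\rho\le1$. Suppose that all loops at $p_j$ shorter than $\rho$ represent elements of a cyclic subgroup $A_j\subset A$, and that $A_1\cap A_2=0$. Then
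\[
\vol V\ge c\rho^2\,me^{-2m}.
\]
\end{prop}

\begin{proof}
If $V$ does not separate $M$, lift it to the infinite cyclic cover dual to a cross-section. In either case we obtain a complete space in which every cross-section of $V$ separates. In this space let $\sigma\colon[0,L]\to\,\cdot\,$ be a geodesic from $p_1$ to $p_2$. Cross-sections have diameter at most $2\tau$, so $\sigma$ cannot descend to level $8$ in either neck and then return. Hence $\sigma$ lies in $V\cap\{f>8\}$. It crosses both collars, so $m\le2m-32\le L\le2m$.

Let $2\le t\le m/2$. Then $t\le L-t$ and $\sigma(t)\in W_1\cap\{f\le m-5\}$. Let $d(t)$ be the diameter of the cross-section through $\sigma(t)$. By Lemma~\ref{L:transport}, a loop at $\sigma(t)$ of length $\ell$ is homotopic in $V$
\begin{itemize}
\item to a loop at $p_1$ shorter than $\rho$, if $2e^{t}\ell<\rho$;
\item to a loop at $p_2$ shorter than $\rho$, if $2e^{L-t}\ell<\rho$.
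\end{itemize}
Since $A\ne A_1$, the first statement and \eqref{gen} give $d(t)\ge\rho e^{-t}/6$. Since $A_1\cap A_2=0$, the two statements together show that every essential loop at $\sigma(t)$ has length at least $\rho e^{t-L}/2$. Lemma~\ref{L:local} now yields
\[
\vol B(\sigma(t),d(t))\ge c\,d(t)^2\rho e^{t-L}\ge c\rho^2e^{-L}d(t).
\]
The intervals $(t-d(t),t+d(t))$ cover $[2,m/2]$, so some disjoint subfamily has total length at least $(m/2-2)/3$. As $\sigma$ is minimizing, the corresponding balls are disjoint. Adding their volumes gives the result.
\end{proof}

\subsection*{The case $T_i=\emptyset$}
Here every point of $M_i$ is thin. Let $a$ be the midpoint of a geodesic of length $1000$, and apply Lemma~\ref{L:long} with $T=\{a\}$. The two halves of the geodesic define necks of $d_a$. By Lemma~\ref{L:overlap} and (T4), their cross-sections at level $10$ bound a product region $\bar B(a,10)\cong\Sigma\times I$. Each component of its complement contains an endpoint of the geodesic and is therefore long.

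If the complement is a cylinder, $M_i$ is a $\Sigma$-bundle over the circle. If it consists of two caps, the image of $\pi_1(\Sigma)$ is an abelian normal subgroup of $\pi_1(M_i)$, and the quotient is generated by two elements of order at most $2$. In both cases $\pi_1(M_i)$ is solvable, and (T1) gives the desired contradiction.

\section{Two-dimensional limit spaces}\label{S:two}

From now on $T_i\neq\emptyset$ and $i$ is large. We usually drop the index, writing $f=d_T$, $\Gamma=\pi_1(M)$ and $\tM$ for the universal cover. Since $\vol M_i\to0$, Lemma~\ref{L:fiber} applies at every fixed scale $r$, and the lengths of the loops in its part (3) tend to $0$.

\begin{lem}\label{L:regular}
There is $r_1\in(0,1)$ such that the following hold for large $i$.
\begin{itemize}
\item[(1)] Every point of $\{f\le100\}$ is within $1/2$ of an $r_1$-regular point.
\item[(2)] Let $W$ be a neck of $f$ along a geodesic $\gamma$ of length at least $99$. Then there is an $r_1$-regular point $p$ within $1/2$ of $\gamma(10)$ for which $a_1=\gamma(0)$.
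\item[(3)] If this neck has torus cross-sections, the fiber of $O_p$ is a primitive, non-zero element of $\pi_1(W)$.
\end{itemize}
\end{lem}

\begin{proof}
If no $r_1$ worked in (1) or (2), we could take a limit of counterexamples with $r_1\to0$. By \eqref{two} it would be a surface, in which Euclidean points are dense. This contradicts the failure of (1). For (2), choose a Euclidean point $y$ so close to the limit of $\gamma(10)$ that the limits $a_1,b_1$ of $\gamma(0),\gamma(20)$ satisfy $\tilde\angle a_1yb_1>\pi-\delta/100$. Choose $a_2,b_2$ close to $y$ in almost opposite directions, the direction of $a_2$ making an angle slightly larger than $\pi/2$ with all directions to $a_1$. These points show that the approximations of $y$ are $r$-regular for a fixed $r$, again a contradiction.

For (3), note that the fiber is a simple closed curve in a cross-section of the neck of $d_{\gamma(0)}$ along $\gamma$. By Lemma~\ref{L:overlap} it is primitive or zero in $\pi_1(W)$. Suppose it is zero. Then all loops at $p$ shorter than $r_1/4$ are trivial in $W$. Let $z$ be the point at distance $5$ from $p$ on a geodesic to $\gamma(20)$. By Lemma~\ref{L:transport}, essential loops at $z$ have length at least $cr_1$. By \eqref{gen} and Lemma~\ref{L:local}, $\vol M\ge cr_1^3$, which fails for large $i$.
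\end{proof}

\begin{lem}\label{L:match}
Let $U$ be a cylinder in $M$, or the cylinder in $\hat M$ covering a cap of index $2$. At its two ends take points given by Lemma~\ref{L:regular}(2), or in the second case the two lifts of one such point. For large $i$, their fibers generate the same subgroup of $\pi_1(V)$.
\end{lem}

\begin{proof}
There is nothing to prove if $\Sigma=\Sp^2$. Otherwise the two fibers are primitive in $\Z^2$. If they generate different subgroups, these intersect trivially, and Proposition~\ref{P:main} applies with $\rho=r_1/4$. By \eqref{dense} we have $100\le m\le D$, so
\[
2\vol M\ge cr_1^2\,me^{-2m}\ge cr_1^2\,De^{-2D}.
\]
This contradicts \eqref{small}.
\end{proof}

For a point $\tilde p\in\tM$ over an $r_1$-regular point $p$, let $H_{\tilde p}\subset\Gamma$ be generated by the elements that move $\tilde p$ by less than $r_1/4$. By Lemma~\ref{L:fiber}, this is the image of $\pi_1(O_p)$, so it is cyclic. Call $\tilde p$ \emph{marked} if in addition $p$ is at distance less than $1$ from $\{f\le100\}$.

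\begin{prop}\label{P:H}
For large $i$, the group $H=H_{\tilde p}$ is the same for all marked points $\tilde p$. In particular it is normal in $\Gamma$.
\end{prop}

\begin{proof}
First let $\tilde p,\tilde q$ be marked points with $|\tilde p\tilde q|\le3$. Let $\hat p,\hat q$ be their images in $N=\tM/H_{\tilde p}$, and let $\gamma$ be a geodesic from $\hat p$ to $\hat q$. The solid torus $O_p$ lifts to a neighborhood of $\hat p$. By Lemma~\ref{L:fiber}(3), every point of $B(\hat p,r_1/40)$ lies on a loop generating $\pi_1(N)$ whose length tends to $0$ as $i\to\infty$. The same is then true of $\hat q$: if $\hat q$ is not in that ball, apply Lemma~\ref{L:transport} with $s=r_1/50$. Since $\pi_1(N)=H_{\tilde p}$ is abelian, a generator of $H_{\tilde p}$ moves $\tilde q$ by less than $r_1/4$. So $H_{\tilde p}\subset H_{\tilde q}$, and equality holds by symmetry.

For $\tilde z$ over $\{f\le100\}$ we may thus define $H(\tilde z)=H_{\tilde p}$, where $\tilde p$ is any marked point with $|\tilde z\tilde p|<1$. This function is locally constant. Let $\tilde U$ be a component of the preimage of a long component $U$. We claim that $H(\cdot)$ is constant on $\partial\tilde U$. If $U$ is a cap of index $1$, then $\partial\tilde U$ is connected. Otherwise $\tilde U$ covers a cylinder in $M$ or $\hat M$. The values of $H(\cdot)$ on its two boundary components are then the images in $\Gamma$ of the two fiber subgroups of $\pi_1(V)$, which agree by Lemma~\ref{L:match}.

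Outside the long components we have $f<100$. Extending $H(\cdot)$ over each $\tilde U$ by its boundary value, we get a locally constant function on the connected space $\tM$, and so it is constant. Finally, every marked point is joined to the region $\{f\le100\}$ by a path of length less than $1$, so its group is this constant.
\end{proof}

If $H\ne1$, then $M$ is geometric and not hyperbolic by (T1), and we are done.

\section{Null-homotopic fibers}\label{S:null}

It remains to treat the case in which $H=1$ for all large $i$. We show that $M$ is then a connected sum of lens spaces and copies of $\Sp^2\times\Sp^1$.

\begin{lem}\label{L:paths}
There is $r_2\in(0,r_1)$ such that, for large $i$, any two marked points at distance at most $3$ are joined by a path in $\tM$ lying over $r_2$-regular points.
\end{lem}

\begin{proof}
Otherwise take counterexamples $\tilde p_i,\tilde q_i$ with $r_2\to0$, and pass to a limit
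\[
(\tM_i,\tilde p_i,\Gamma_i)\to(\tilde Y,\tilde p,G).
\]
The balls $B(p_i,r_1/4)$ are evenly covered. Hence $\tilde Y$ is $2$-dimensional, and non-trivial elements of $\Gamma_i$ move $\tilde p_i$ by at least $r_1/2$. In particular $G$ is discrete.

We claim that no $g\in G$ fixes a Euclidean point $y$ and has a reflection as its differential there. Suppose that $g$ does. Then $g^2=1$, so $g$ is a limit of involutions $g_i\in\Gamma_i$. Let $y_i\to y$, and use a strainer at $y$ to define $F$ and the solid tori $O(t)$ around $y_i$ in $\tM_i$. There are a linear reflection $R$ and a small $t>0$ such that, for large $i$,
\[
|F\circ g_i-R\circ F|\le\tfrac15\max\{t,|F|\}\quad\text{on }O(4t).
\]
In particular $g_iO(t)\subset O(2t)$ and $g_iO(2t)\subset O(4t)$. The restriction of $g_i$ to the closure of $O(t)$ is an orientation-preserving embedding whose image contains $y_i$, so it has degree $1$ at $y_i$. By ($*$), $g_i$ acts by $-1$ on the fundamental group of the solid torus.

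A geodesic from $y_i$ to $g_iy_i$ and its image under $g_i$ form a loop $\lambda\colon\Sp^1\to O(t)$ with $\lambda(-v)=g_i\lambda(v)$. This loop is freely homotopic to $g_i\lambda$, so it is null-homotopic. Extend $\lambda$ over one hemisphere of $\Sp^2$ inside $O(t)$, and over the other by equivariance. Since $O(2t)$ is aspherical, we can repeat this step and obtain an equivariant map $\Sp^3\to O(4t)$. A solid torus embeds in $\R^3$, so by the Borsuk--Ulam theorem this map identifies two antipodal points. Their image is a fixed point of the deck transformation $g_i\neq1$, which is impossible. The claim follows.

A non-trivial element of $G$ fixing a Euclidean point therefore has a non-trivial rotation as its differential, and the fixed point is isolated. By (A1), the Euclidean points with trivial stabilizer form the complement of a countable set in the interior of $\tilde Y$. So they form a dense, path-connected set. They project to Euclidean points of $\tilde Y/G$, the limit of the $M_i$.

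Choose a path in this set from a point very near $\tilde p$ to a point very near $\lim\tilde q_i$. By compactness of the path, there is $r>0$ such that broken geodesics in $\tM_i$ approximating it lie over $r$-regular points. Their ends can be joined to $\tilde p_i$ and $\tilde q_i$ over $r_1/2$-regular points. This contradicts the choice of the counterexamples.
\end{proof}

Cut $\tM$ along the preimages of the boundaries of the long components. We call the resulting pieces \emph{thin} if they lie over long components, and \emph{thick} otherwise.

\begin{lem}\label{L:planar}
For large $i$, the group $\Gamma$ acts properly and cocompactly on a surface $\Pi$ with boundary, possibly disconnected, with the following properties. Each component of $\Pi$ is planar, and its stabilizer acts faithfully on it. The stabilizer of each thick piece preserves a component of $\Pi$.
\end{lem}

\begin{proof}
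Let $\mathcal R\subset M$ be the set of $r_2$-regular points $x$ for which $\pi_1(O_x)$ has trivial image in $\Gamma$. By Lemma~\ref{L:fiber}, this last condition is locally constant among $r_2$-regular points. So the paths of Lemma~\ref{L:paths} lie over $\mathcal R$.

Put $s=r_2/1000$, and let $P\subset\tM$ be the preimage of a maximal $s$-separated subset of $\mathcal R$. Then $P$ is $s$-separated and $\Gamma$ acts freely on it. For $v\in P$, the ball $B(v,100s)$ projects isometrically to $M$. Lemma~\ref{L:fiber} gives a continuous chart $F_v\colon B(v,100s)\to\R^2$ that changes distances by at most $10^{-17}s$ and covers the disk of radius $99s$.

\smallskip
\noindent\emph{The graph.} Join distinct points $x,y\in P$ by an edge if $|xy|\le3s$ and no $z\in P$ satisfies $\max\{|xz|,|zy|\}<|xy|$. This defines a $\Gamma$-invariant graph $\Theta$. Only finitely many distances at most $3s$ occur in $P$. By induction on them, any two points of $P$ at distance at most $3s$ lie in the same component of $\Theta$.

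Any two marked points near a given thick piece, meaning at distance less than $1$ from it, are joined by a chain of such points with steps at most $3$. By Lemma~\ref{L:paths}, all points of $P$ within $s$ of these marked points lie in one component of $\Theta$. The stabilizer of the piece preserves this component.

\smallskip
\noindent\emph{The surface.} In each chart, draw the edges as straight segments. A vertex $z$ cannot be within $s/4$ of an edge $xy$ not incident to it, for then $|xz|$ and $|zy|$ would both be less than $|xy|-s/3$. Nor can two edges $xy$ and $zw$ cross. Indeed, the quadrilateral they span would have an angle of at least $\pi/2$, say at $z$, and then $|xz|$ and $|zy|$ would both be less than $|xy|-s/7$. So each drawing is an embedding in which disjoint edges are at least $s/4$ apart and adjacent edges form an angle of at least $1/20$.

For $|vw|\le20s$, the charts $F_v$ and $F_w$ agree on $B(v,20s)$ up to a Euclidean isometry and an error less than $10^{-6}s$. Let $e_{vw}\in\Z_2$ record whether this isometry reverses orientation. These numbers satisfy the cocycle condition for nearby triples. The drawings thus determine, independently of the charts, a cyclic order of the edges at each vertex up to reversal, and an identification of the local orientations along each edge. Let $\Pi$ be the corresponding thickening of $\Theta$ by disks and bands. The group $\Gamma$ acts on $\Pi$ properly and cocompactly, and it permutes the vertex disks freely.

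\smallskip
\noindent\emph{Planarity.} It suffices to show that the intersection form on $H_1(\Pi;\Z_2)$ vanishes. Let $\kappa$ be an oriented simple cycle of $\Theta$. Realize its edges by geodesics in $\tM$; in the charts they are within $10^{-6}s$ of the straight segments. Let $K$ be the closed $s/200$-neighborhood of $\kappa$ in $\tM$. Cover $\tM$ by $\tM\setminus K$ and by the sets
\[
E_v=B(v,3s)\cap\{d_\kappa<s/100\},\qquad v\text{ a vertex of }\kappa.
\]
On $E_v\setminus K$ define a locally constant function $\sigma_v$ with values in $\Z_2$, recording whether $F_v(z)$ lies to the left or to the right of the drawing of $\kappa$. On overlaps we have $\sigma_v+\sigma_w=e_{vw}$. So the $\sigma_v$ and $e_{vw}$ form a \v Cech cocycle and define a double cover of $\tM$.

A closed curve in $\Pi$ transverse to $\kappa$ can be drawn in the charts so that it keeps distance $s/50$ from $\kappa$ except where it crosses. Copy it to a broken geodesic loop in $\tM$. The monodromy of the double cover along this loop is the number of crossings modulo $2$. As $\tM$ is simply connected, this number is even. Simple cycles generate $H_1(\Pi;\Z_2)$, so the form vanishes.
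\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{A}]
Since $\tM$ is simply connected, the graph dual to its decomposition into pieces is a tree. The group $\Gamma$ acts on it without inversions. We determine the stabilizers.

An edge stabilizer is the image of the fundamental group of a sphere or a torus. In the second case a primitive element maps to $1$, by Lemma~\ref{L:regular}(3) and because $H=1$. So edge stabilizers are cyclic. The same holds for the stabilizers of thin pieces over cylinders and over caps of index $1$.

Consider a cap $U$ of index $2$. If $\partial U$ is a sphere, the stabilizer has order $2$. If it is a torus, the cylinder covering $U$ gives a subgroup $A\cong\Z^2$ of index $2$ in $\pi_1(\bar U)$. The deck transformation exchanges the two ends, so by Lemma~\ref{L:match} the primitive fiber class $h\in A$ generates a normal subgroup of $\pi_1(\bar U)$. The stabilizer is a quotient of $\pi_1(\bar U)/\langle h\rangle$. This group contains $\Z$ with index $2$, so it is $\Z$, $\Z\times\Z_2$ or the infinite dihedral group. In all cases, then, the stabilizer of a thin piece is virtually cyclic and its finite subgroups embed in $O(3)$.

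\smallskip
\noindent\emph{Spherical summands.} Let $G\subset\Gamma$ be the fundamental group of a spherical summand of $M$. Being finite, it fixes a vertex of the tree. If this vertex is thick, $G$ acts faithfully on a compact connected subsurface of $\Pi$, which is planar. Capping off the boundary gives a faithful action on $\Sp^2$. So, whether the vertex is thin or thick, $G$ embeds in $O(3)$. On the other hand, $G$ acts freely and orthogonally on $\Sp^3$, so it has at most one involution. A finite subgroup of $O(3)$ with at most one involution is cyclic. Hence the summand is a lens space.

\smallskip
\noindent\emph{Aspherical summands.} Let $\Gamma'$ be the kernel of the map from $\Gamma$ to the direct product of its finite free factors. It is torsion-free and has finite index. In $\Gamma'$, the stabilizers of edges and of thin vertices are cyclic. The stabilizer in $\Gamma'$ of a component of $\Pi$ acts freely and cocompactly on it. By (T5), its orientation-preserving subgroup has cohomological dimension at most $2$. By Serre's theorem on finite-index subgroups of torsion-free groups, so does the whole stabilizer.

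Thus $\Gamma'$ acts on a tree with vertex groups of cohomological dimension at most $2$ and edge groups of dimension at most $1$. It follows that $\Gamma'$ has dimension at most $2$. An aspherical summand of $M$ would give a subgroup of dimension $3$, so there is none.

By (T1), $M$ is a connected sum of lens spaces and copies of $\Sp^2\times\Sp^1$. Proposition~\ref{P:cover} now contradicts the choice of $X_i$.
\end{proof}

\section{Sharpness}\label{S:sharp}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Let $\varphi>0$ solve $\varphi''=\chi\varphi$ and be constant for $t\le0$. Then $0\le\varphi'<\varphi$. After scaling, $\varphi(t)=\cosh(t-t_0)$ for $t\ge1$ and some $t_0$.

For small $\ell>0$, glue two hyperbolic pairs of pants with cuff lengths $(\ell,1,1)$ to form a twice-holed torus with geodesic boundary components of length $\ell$. Remove the two boundary collars of width $\log(1/\ell)$, which exist by the collar lemma. The remaining surface $\Omega$ has area at most $4\pi$. Its diameter is bounded independently of $\ell$, since it converges to a truncated cusped surface.

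Put $L=\log(1/\ell)+t_0$. Take the product of $\Omega$ with a circle of length $\ell\varphi(0)$, and attach to its two boundary tori the neck $[0,L]\times(\R/\Z)^2$ with metric
\[
dt^2+a(t)^2dx^2+b(t)^2dy^2,\qquad a(t)=\ell\varphi(L-t),\quad b(t)=\ell\varphi(t).
\]
The circle factor is the $y$-circle at $t=0$ and the $x$-circle at $t=L$. Choose the signs of the gluings so that the resulting manifold $M_0$ is orientable. It is independent of $\ell$ and irreducible. It is not geometric, because $\Omega$ has negative Euler characteristic and the fibers on the two sides of the neck do not match.

The metric is smooth. On the neck its curvature operator is diagonal, with eigenvalues $-a''/a$, $-b''/b$ and $-a'b'/(ab)$, all in $[-1,1]$. Outside the neck the metric is locally $\mathbb H^2\times\R$. Since $ab\le Ce^{-L}$, the volume is at most $CLe^{-L}$. Since $a,b\le C$, every point is within bounded distance of a fixed closed curve of length at most $L+C$. So the diameter is at most $L/2+C$. Choosing $\ell$ so that this number equals $D$ proves (1).

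(2) Let $\psi$ be smooth, positive on $(0,1)$ and zero elsewhere. Multiply both $a$ and $b$ by $e^{w}$, where $w(t)=-\sqrt L\,\psi(t/L)$. The diameter does not increase, and the volume is at most
\[
Ce^{-L}\Big(1+L\int_0^1e^{-2\sqrt L\,\psi}\Big)=o(Le^{-L}).
\]
The Ricci tensor is diagonal. In the directions $\partial_x$ and $\partial_y$ it is at least $-1-o(1)$, because $a'b'\le0$. In terms of the original functions $a$ and $b$,
\[
\Ric(\partial_t,\partial_t)\ge-2-2w''-2(w')^2-2w'\Big(\frac{a'}a+\frac{b'}b\Big).
\]
With $u=\min\{t,L-t\}$ we have $|a'/a+b'/b|\le Ce^{-2u}$ and $|w'|\le CL^{-3/2}u$. Also $|w''|+(w')^2\le C/L$. Hence $\Ric\ge-2-C/L$. Scaling distances by $1+C/L$ gives $\Ric\ge-2$ and increases the diameter by a bounded amount. This proves (2).

(3) Spaces modeled on $\Sp^3$, $\R^3$ or $\Sp^2\times\R$ have non-negative curvature and can be scaled down. For $\mathbb H^2\times\R$, $\widetilde{\mathrm{SL}}_2(\R)$ and $\mathrm{Nil}$, shrink the line fibers of the model. For $\mathrm{Sol}$, shrink its plane fibers. These deformations keep the curvature bounded and are invariant under all isometries, so they descend to the quotient.

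Each summand in (ii) has a smooth orbifold circle action with a curve of fixed points. Taking equivariant connected sums at manifold points of these curves gives a circle action on any space $X$ of type (ii); compare \cite{GN}. Choose an invariant orbifold metric. As in \cite{Ya}, the quotients of $X\times\Sp^1_\epsilon$ by the diagonal action, where $\Sp^1_\epsilon$ has length $\epsilon$, are homeomorphic to $X$. They have a uniform lower curvature bound and converge to $X/\Sp^1$ as $\epsilon\to0$. In all cases a fixed rescaling gives $\curv\ge-1$.
\end{proof}

\end{document}
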